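# Bounded degenerations and proper moduli spaces of foliated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that stable foliated surfaces with a fixed Hilbert function form a bounded family, with no hypothesis on their Cartier index. This answers a question of Spicer, Svaldi and Velazquez. As a consequence, in their moduli stack the closure of the locus of normal foliated surfaces with a fixed Hilbert function is proper, and stable reduction holds over bases of any dimension.

## 1. Introduction

The purpose of this paper is to show that foliated surfaces have proper moduli spaces.

Corrêa, Perrella and Velazquez [CPV26] study when a foliation on a normal crossings variety is a limit of foliations on smooth varieties. Their motivation is the boundary of the moduli stack $\mathcal M$ of stable foliated surfaces, constructed by Spicer, Svaldi and Velazquez [SSV25]. In that stack, every one-parameter family with normal general fibre has a unique limit after base change.

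This does not by itself give a compact moduli space. The stack $\mathcal M$ is only locally of finite type. The substacks $\mathcal M_{N,w}$ known to be of finite type are defined by fixing the Cartier index of $K_{\mathcal F}$ and an adjoint volume, and the index can jump in a limit. One is led to the following problem.

**Question:** do the stable degenerations of a bounded family of foliated surfaces form a bounded family?

This is left open in [SSV25, §1.5]. More precisely, it is asked there whether the Hilbert function bounds the index of $K_{\mathcal F}$ at the semi-log terminal points.

For surfaces without a foliation, the analogous problem arose in [KSB88] and was solved by Alexeev [Ale94]. He proved that the volumes of the components of stable surfaces satisfy the descending chain condition (DCC). For foliations, $K_{\mathcal F}$ may have volume zero on a component, and to our knowledge the DCC for foliated volumes is open.

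Hacon–Langer [HL21] and Chen [Che21] obtained boundedness from the Hilbert function for normal surfaces with canonical foliation singularities, where the quotient points are visible in Riemann–Roch. On a reducible surface, the contributions of two branches can cancel. The results of [SS23] fix an adjoint polarization, and those of [Pas24, SSV25] fix an index. We remove these restrictions for stable foliated surfaces.

**Theorem A.** *Let $(X,\Delta,\mathcal F)$ be a stable foliated surface.*

1. *There is an integer $N>0$, depending only on $K_{\mathcal F}^2$ and $K_{\mathcal F}\cdot(K_X+\Delta)$, such that $NK_{\mathcal F}$ is Cartier on the normalization of $X$ and at every semi-log terminal point of $X$.*
2. *The Cartier index of $K_{\mathcal F}$ on all of $X$ is bounded in terms of the Hilbert function*
$$h(j,k)=\chi\big(X,\mathcal O_X(jK_{\mathcal F}+k(K_X+\Delta))\big).$$

Intersection numbers do not suffice in (2), as Example 4.5 shows.

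**Theorem B.** *For every $h$, the open and closed substack $\mathcal M_h\subseteq\mathcal M$ of surfaces with Hilbert function $h$ is of finite type. The closure in $\mathcal M_h$ of the locus of normal surfaces is a proper Deligne–Mumford stack.*

The paper is arranged as follows. Section 2 contains the local theory and the results that we quote.

Section 3 treats the normalization of one component. When $K_{\mathcal F}^2=0$, we prove a DCC for $K_{\mathcal F}\cdot(K_X+\Delta)$. When $K_{\mathcal F}^2>0$, we prove the DCC for volumes under an upper bound on $K_{\mathcal F}\cdot K_X$. The adjoint minimal model program used there follows Spicer–Svaldi [SS23]. We combine it with a consequence of Bogomolov–Sommese vanishing, which bounds adjoint volumes without any lower bound on $K_{\mathcal F}^2$.

In Section 4 we sum over the components, as Alexeev does, and measure the obstruction to gluing. The idea of reading indices from the Hilbert function comes from [HL21]. Theorem B then follows using the representability and one-parameter results of [SSV25].

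## 2. Preliminaries

### Conventions

We work over $\mathbb C$, and surfaces are projective. Canonical divisors of surfaces and foliations are chosen compatibly with birational pushforward.

The positive part of the Zariski decomposition of a pseudoeffective divisor $D$ is the largest nef divisor that is $\le D$. For a birational morphism $\rho$ we have $\operatorname{vol}(D)\le\operatorname{vol}(\rho_*D)$. If $M$ is nef, then so is $\rho_*M$, and $M\le\rho^*\rho_*M$.

A set of real numbers satisfies the DCC if it contains no strictly decreasing sequence. If $I\subset\mathbb R_{>0}$ satisfies the DCC, a given number is a sum of elements of $I$ in only finitely many ways.

### 2.1. Log canonical Pfaff fields

Limits of foliations need not be saturated, so we work with Pfaff fields. These are the rank one integrable distributions of [SSV25].

**Definition 2.1.** A *Pfaff field* $\mathcal F$ on a demi-normal surface $X$ is a map $\Omega^1_X\to\mathcal O_X(K_{\mathcal F})$ that is nonzero on every component. Here $K_{\mathcal F}$ is a $\mathbb Q$-Cartier Weil divisor with no component in the singular locus of $X$.

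On a normal surface $E$ we write $P$ for $K_{\mathcal F}$. We write $\mathcal G$ for the induced saturated foliation, on $E$ or on any birational model. Then $P=K_{\mathcal G}+B$, where $B\ge0$ is the divisor of zeros of the field.

For a prime divisor $\Gamma$ on a model $\pi:Y\to E$, put $\epsilon(\Gamma)=0$ if $\Gamma$ is $\mathcal G$-invariant and $\epsilon(\Gamma)=1$ otherwise. Define
$$a(\Gamma)=\epsilon(\Gamma)+\operatorname{coeff}_\Gamma(K_{\mathcal G}-\pi^*P).$$

**Definition 2.2.** The Pfaff field is *log canonical* if $a(\Gamma)\ge0$ for every $\Gamma$. A *nef model* is a normal surface with a log canonical Pfaff field for which $P$ is nef. Its *index* is the Cartier index of $P$.

On a nef model, $B$ is reduced and has no invariant component, and $a(\Gamma)\in\{0,1\}$ for curves $\Gamma\subset E$. For a resolution $\pi:Y\to E$, let $B_Y$ be the strict transform of $B$ plus the non-invariant exceptional curves. Then
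$$L_Y:=K_{\mathcal G}+B_Y=\pi^*P+\sum_{\Gamma\text{ exceptional}}a(\Gamma)\,\Gamma, \tag{1}$$
so $\pi^*P$ is the positive part of $L_Y$. We also write $P$ for its pullbacks. The number $P\cdot K:=P\cdot K_Y$ does not depend on $Y$.

Let $P$ have index $m$ at $x\in E$, and let $(\tilde E,\tilde x)$ be the index one cover. There the Pfaff field is given by a vector field $u$, on which $\mu_m$ acts through a faithful character. For a valuation $\nu$ and a vector field $\xi$, set
$$o_\nu(\xi)=\inf_{f\ne0}\nu\big(\xi(f)/f\big).$$
For divisorial $\nu$, this is the order of $\xi$ as a logarithmic vector field, and it is unchanged under finite extensions of $\nu$. If $\nu$ extends $\operatorname{ord}_\Gamma$, then $a(\Gamma)=-o_\nu(u)$.

We call $x$ *terminal* if $u$ does not vanish at $\tilde x$. The following facts are standard; compare [McQ08, MP13].

**Lemma 2.3.** *Let the Pfaff field be log canonical.*

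1. *If $x$ is terminal, then $\tilde E$ is smooth, and there is a divisor $\Gamma_x$ over $x$ with $a(\Gamma_x)=1/m$.*
2. *Otherwise the linear part of $u$ is not nilpotent, and $m\in\{1,2,3,4,6\}$.*

*In particular, if $Na(\Gamma)\in\mathbb Z$ for all $\Gamma$, then $12NP$ is Cartier.*

*Proof.* (1) Vector fields vanish at isolated singular points, so $\tilde E$ is smooth. The flow box theorem and averaging give coordinates $(z,y)$ with $u=\partial_z$, on which $\mu_m$ acts with weights $(1,b)$, where $0<b\le m$. Take the monomial valuation with $\nu(z)=1/m$ and $\nu(y)=b/m$.

(2) Suppose that the linear part is nilpotent. Choose generators $x_1,\dots,x_e$ of $\mathfrak m_{\tilde x}$ with $u(x_i)\in(x_{i+1},\dots,x_e)+\mathfrak m_{\tilde x}^2$. Give $x_i$ weight $e+i$, and let $I_k$ be generated by the monomials of weight at least $k$. Then $u(I_k)\subseteq I_{k+1}$.

Thus $tu$ is a derivation of $\bigoplus_{k\in\mathbb Z}I_kt^k$ that kills $t^{-1}$. By Seidenberg's theorems, it extends to the normalization and preserves the minimal primes of $t^{-1}$. Such a prime gives a divisorial valuation with $o_\nu(u)>0$, a contradiction.

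Let $\Lambda\neq0$ be the $\mathbb Q$-span of the eigenvalues. The semisimple part of $u$ decomposes the completed local ring into eigenspaces, so each $\mathbb Q$-linear form on $\Lambda$ defines a continuous derivation. Evaluating on eigenfunctions shows that independent forms give derivations that are independent over the fraction field. Hence $\dim_{\mathbb Q}\Lambda\le2$. As $\Lambda$ is stable under a primitive $m$-th root of unity, $\varphi(m)\le 2$. ∎

**Lemma 2.4.** *On a nef model, let $\Gamma$ be a curve with $P\cdot\Gamma=0$ that is invariant or contained in $B$. Then $12P$ is Cartier along $\Gamma$.*

*Proof.* Points of $B$ are not terminal. We may therefore assume that $\Gamma$ is invariant and contains a terminal point of index $m>1$.

For a point $p$ of the normalization of $\Gamma$, choose a branch over it in the index one cover. Let $e$ be its ramification index, and let $k$ be the order of vanishing of $u$ on its normalization. Then
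$$0=P\cdot\Gamma=2g-2+\sum_p c_p,\qquad c_p=1+\frac{k-1}{e}.$$
At a terminal point of index $m_p$ we have $c_p=1-1/m_p$. At any other point, $c_p\ge1$ and $12c_p\in\mathbb Z$. So $g=0$ and $\sum c_p=2$.

If every $c_p\le1$, this is the signature of a Euclidean orbifold, and $m\in\{2,3,4,6\}$. If some $c_p>1$, the only other nonzero term is $1-1/m$, and $m\mid12$. ∎

**Lemma 2.5.** *Every nef model is dominated by a nef model with quotient singularities and the same function $a$. On the latter, $P\cdot B=0$.*

*Proof.* Take the functorial resolution of each index one cover and divide by $\mu_m$. The field $u$ lifts and is tangent to the exceptional curves.

Suppose that a nontrivial element of $\mu_m$ fixes an exceptional curve pointwise. It acts trivially on the logarithmic tangent bundle along that curve and nontrivially on $u$. Then $o(u)>0$ along the curve, which is impossible. So the quotient is étale in codimension one, and $u$ defines a Pfaff field on it whose divisor is the pullback of $P$.

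In a smooth chart, the linear part of $u$ along its curve of zeros has determinant zero. By Lemma 2.3 its trace does not vanish. These traces trivialize a multiple of $P|_B$. ∎

### 2.2. Stable foliated surfaces

A Pfaff field lifts to the normalization. We use the notion of stability of [SSV25].

**Definition 2.6.** A *stable foliated surface* $(X,\Delta,\mathcal F)$ consists of a semi-log canonical surface $(X,\Delta)$ with $\Delta$ reduced, and a Pfaff field $\mathcal F$, such that:

1. the lift of $\mathcal F$ to the normalization is log canonical;
2. $K_{\mathcal F}+t(K_X+\Delta)$ is ample for $0<t\ll1$.

The components of the normalization are then nef models.

### 2.3. Results used below

**(R1)** Let $\mathcal G$ be a foliation with reduced singularities on a smooth surface $Y$. If $K_{\mathcal G}$ is not pseudoeffective, then $\mathcal G$ is a fibration by rational curves. Otherwise the negative part of $K_{\mathcal G}=P'+N'$ is supported on invariant curves, and:

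- if $P'\equiv0$, then $120P'$ is integral;
- if $P'\not\equiv0$ and $P'^2=0$, then either $P'$ is numerically proportional to a fibre of a fibration, or $\mathcal G$ is Hilbert modular.

Hilbert modular means birational to a tautological foliation on $\mathbb H^2/\Lambda$, for an irreducible lattice $\Lambda\subset\mathrm{PSL}_2(\mathbb R)^2$. In that case $\kappa(\mathcal G)=-\infty$ and $q(Y)=0$, so $P'$ is not numerically equivalent to an effective $\mathbb Q$-divisor. Moreover $P'\cdot K_Y$ is a universal positive multiple of the covolume. See [Bru15, Chapters 7–9], [McQ08], [Bru03] and, for the number $120$, [Per05].

**(R2)** There are finitely many conjugacy classes of such lattices with bounded covolume, by Margulis' arithmeticity theorem and [Bor81, §8].

**(R3)** On a klt surface, the conormal divisor $K-K_{\mathcal G}$ of a foliation is not big [GKKP11, Theorem 7.2].

**(R4)** For each $\delta>0$, the $\delta$-lc del Pezzo surfaces form a bounded family [Ale94].

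**(R5)** Let $S$ be a $\delta$-lc surface, and let $D$ be a nef and big integral divisor with $D-K_S$ pseudoeffective. Then $|m_0D|$ is birational for some $m_0$ depending only on $\delta$ [Bir23, Theorem 1.1].

**(R6)** Let $W$ be a smooth surface, $H$ a base point free divisor defining a birational morphism, and $D$ a reduced divisor. Then $10H\cdot D\le4\operatorname{vol}(K_W+D+10H)$ [HMX13, Lemma 3.2].

## 3. Nef models and descending chains

### 3.1. Models of volume zero

We first extend (R1) to allow a divisor of zeros.

**Proposition 3.1.** *Let $\mathcal G$ be reduced on a smooth surface $Y$, and let $B$ be a reduced divisor with no invariant component. Suppose that $K_{\mathcal G}+B$ is pseudoeffective and that its positive part satisfies $P^2=0$. Then one of the following holds.*

* *(a) $\mathcal G$ is defined by a fibration whose fibres have $P$-degree zero.*
* *(b) $P\equiv\lambda F$ with $\lambda>0$, where $F$ is a fibre of a fibration that does not define $\mathcal G$.*
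* *(c) $\mathcal G$ is Hilbert modular, and $P$ is the positive part of $K_{\mathcal G}$.*
* *(d) $P=P'+Z$, where $P'\equiv0$, $120P'$ is integral, and $Z\ge0$ is supported on $B$ and on invariant curves.*

*Except in case (c), $P$ is numerically equivalent to an effective $\mathbb Q$-divisor.*

*Proof.* Suppose first that $K_{\mathcal G}=P'+N'$ is pseudoeffective. Then $Z=P-P'$ satisfies $0\le Z\le B+N'$, and $0\le P'^2\le P\cdot P'\le P^2=0$.

If $P'\equiv0$, we get (d). Otherwise the Hodge index theorem gives $P\equiv\lambda P'$ with $\lambda\ge1$. By (R1), either (a) or (b) holds, or $\mathcal G$ is Hilbert modular. In the last case, $Z\equiv(\lambda-1)P'$ forces $Z=0$.

Now suppose that $\mathcal G$ is a rational fibration, with fibre $F$. If $P\cdot F=0$, we get (a). Otherwise $B\cdot F\ge3$. After a finite Galois base change, the generic fibre has a coordinate $x$ in which $B$ consists of points $x_1,\dots,x_d$. Restrict the forms
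$$\omega_{ij}=d\log\frac{x-x_i}{x-x_j}$$
to the foliation. They are logarithmic, and their non-invariant poles lie over $B$. Hence $\sum_{i\neq j}\omega_{ij}^k$ is a section of $k(K_{\mathcal G}+B)$.

Since $\omega_{12}/\omega_{13}$ is not constant, $\kappa(K_{\mathcal G}+B)\ge1$. A nonzero moving part $M$ satisfies $M^2=M\cdot P=0$, which gives (b).

The last assertion follows from the Hodge index theorem in case (a), and is clear in cases (b) and (d). ∎

**Theorem 3.2.** *Consider nef models $E$ with $P^2=0$, together with an effective integral divisor $D$.*

1. *If $P\equiv0$, then $120P$ is Cartier.*
2. *The positive values of $P\cdot(K_E+D)$ satisfy the DCC. For each such value, the index is bounded.*

*Proof.* Choose a resolution $Y$ on which $\mathcal G$ is reduced and which contains the divisors $\Gamma_x$ of all terminal points of index greater than one. Apply Proposition 3.1 to $(Y,B_Y)$. If $P\equiv0$, only (a) and (d) occur. If $NP$ is Cartier, then $P\cdot(K_E+D)\in\frac1N\mathbb Z$. It suffices to treat the four cases separately.

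*Case (a).* The leaf through a terminal point lies in an invariant curve of $P$-degree zero. So $12P$ is Cartier, by Lemmas 2.3 and 2.4.

*Case (d).* As $Z\equiv P$, the divisor $Z$ is the pullback of its image $Z_E$, and every component of $Z_E$ has $P$-degree zero. By Lemma 2.4, $12P$ is Cartier along $Z_E$. At a terminal point $x\notin Z_E$ we have $120\,a(\Gamma_x)\in\mathbb Z$. So $120P$ is Cartier.

*Case (c).* We have $P\cdot K\le P\cdot(K_E+D)$. By (R2), an upper bound on the latter leaves finitely many foliations up to birational equivalence, and $P$ is determined by the foliation. So the denominators of $a$ are bounded, and hence so is the index.

*Case (b).* The exceptional curves have $P$-degree zero, so the fibration descends to $f:E\to C$. Applying the Pfaff field to $df$ gives an effective divisor $R\sim P-f^*K_C$. It has degree zero on every component of every fibre, so
$$R=\sum_c r_cf^*c,\qquad \lambda=2g(C)-2+\sum_c r_c .$$

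Let $t$ be a coordinate at $c$. At a general point of a component of $f^*c$ of multiplicity $k$, write $t=s^k$, so that $u(t)=ks^{k-1}u(s)$. If $u$ is not tangent to the component, then $r_c=1-1/k$. Otherwise $r_c\ge1$.

Suppose that $r_c=1-1/k_c$. Then all components have multiplicity $k_c$. On the cover of a terminal point of the fibre, $t=s^{k_c}$ with $s$ semi-invariant and $u(s)$ a unit. So $\mu_m$ acts faithfully on $s$, and $m\mid k_c$.

Suppose that $r_c\ge1$. Every component is invariant or lies in $B$, so $12P$ is Cartier along the fibre. We claim that $12r_c\in\mathbb Z$. If $F$ is rational, this holds because $12R$ is Cartier near the fibre, and the fibre of $Y$ has a component of multiplicity one.

If $g(F)\ge1$, let $\xi$ be the vector field tangent to $\mathcal G$ with $\xi(t)=t$. For a divisor $\Gamma$ over the fibre, with valuation $\nu$, we have $a(\Gamma)=-o_\nu(\xi)-(r_c-1)\nu(t)$. This is nonnegative, and it vanishes for the components of the fibre. Hence
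$$r_c-1=\min_\nu\frac{-o_\nu(\xi)}{\nu(t)}. \tag{2}$$

The general fibre is transverse to $\mathcal G$, so $f$ is isotrivial. After a base change $t=\tau^e$, the family is bimeromorphic to $F\times\text{disc}$, and
$$e\,\xi=\tau\partial_\tau+\gamma(\tau)\,\theta .$$
Here $\gamma$ is meromorphic, $\theta$ is a nonzero holomorphic vector field if $g(F)=1$, and the second term is absent if $g(F)\ge2$.

If there is no pole, (2) gives $r_c=1$. If $\gamma$ has a pole of order $l>0$, then $\tau^l\xi$ is regular, nowhere zero along the central fibre, and tangent to it. So (2) gives $r_c=1+l/e$. The deck transformation preserves $\xi$ and multiplies $\theta$ by a fourth or sixth root of unity. Therefore $12l/e\in\mathbb Z$, which proves the claim.

We have shown that each $r_c$ lies in $\{1-1/k\}_{k\ge1}\cup\frac1{12}\mathbb N$, and that the index divides $\operatorname{lcm}(12,\{k_c\})$. So the positive values of $\lambda$ satisfy the DCC, and each allows finitely many $k_c$.

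Finally, $P\cdot(K_E+D)=\lambda d$, where $d=F\cdot(K_E+D)$ is an integer. The positive products $\lambda d$ satisfy the DCC, and each arises from finitely many $\lambda$. ∎

### 3.2. Birational boundedness

In the rest of this section $P^2>0$. Let $\mathcal B$ be the set of non-invariant divisors $\Gamma$ over $E$ with $a(\Gamma)<1$. The members of $\mathcal B$ on $E$ are the components of $B$. Those on a resolution $Y$ lie in $B_Y$.

**Definition 3.3.** A nef model has *complexity at most $d$* if it is birational to a surface $V\subset\mathbb P^3$, with a rational function $q$ and a curve $\Sigma\subset V$, such that:

1. $\mathcal G$ is defined by $dx_1-q\,dx_2$, for affine coordinates $x_i$;
2. $\Sigma$ contains every one-dimensional centre on $V$ of a member of $\mathcal B$;
3. $V$, $\Sigma$ and the graph of $q$ in $\mathbb P^3\times\mathbb P^1$ have degree at most $d$.

**Lemma 3.4.** *Let $W\to E$ be a resolution, and let $H$ be a base point free divisor on $W$ defining a birational morphism. Then the complexity is bounded in terms of $\operatorname{vol}(K_{\mathcal G}+3H)$ and $\operatorname{vol}(K_W+B_W+10H)$.*

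*Proof.* Four general sections $s_0,\dots,s_3$ of $H$ map $W$ birationally onto a surface $V\subset\mathbb P^3$. The forms $s_0ds_i-s_ids_0$ restrict to nonzero sections $\sigma_i$ of $K_{\mathcal G}+2H$. Take $q=\sigma_1/\sigma_2$.

If $M$ is the moving part of $\langle\sigma_1,\sigma_2\rangle$, then $M$ is nef and
$$H^2+2H\cdot M\le(H+M)^2\le\operatorname{vol}(K_{\mathcal G}+3H).$$
This bounds the degrees of $V$ and of the graph. Take for $\Sigma$ the image of $B_W$, whose degree is bounded by (R6). ∎

**Lemma 3.5.** *Let $E$ be as in Lemma 2.5, with $P^2\le C$ and $P\cdot K\le C$. For $\alpha,\beta\ge0$,*
$$\operatorname{vol}\big(\alpha(K_E+B)+\beta P\big)\le2(\alpha+\beta)^2C .$$

*Proof.* We may assume that the divisor is big. Let $Z$ be its positive part. Then
$$Z-(\alpha+\beta)P\le\alpha(K_E+B-P)=\alpha(K_E-K_{\mathcal G}),$$
which is not big by (R3). Siu's criterion for a difference of nef divisors gives
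$$Z^2\le2(\alpha+\beta)\,Z\cdot P\le2(\alpha+\beta)(\alpha P\cdot K+\beta P^2).$$
In the second inequality we used $P\cdot B=0$. ∎

**Proposition 3.6.** *Consider nef models with $P^2>0$.*

1. *Those with $P\cdot K<-3P^2$ have bounded complexity.*
2. *For each $C$, those with $P^2\le C$ and $P\cdot K\le C$ have bounded complexity.*

*Proof.* By Lemma 2.5 we may assume that $E$ has quotient singularities. Let $\pi:Y\to E$ be the minimal resolution. Write (1) as $L=\pi^*P+N$, and put $D=K_Y+mL$ with $m\in\{3,4\}$.

*Step 1: running a $D$-MMP.* Contract $D$-negative $\pi$-exceptional curves until we reach $\pi_1:Y_1\to E$ with $D_1$ nef over $E$. These contractions exist because $E$ has rational singularities.

Write $K_{Y_1}+\Theta=\pi_1^*K_E$, so that $(Y_1,\Theta)$ is klt. The divisor
$$mN_1-\Theta=D_1-\pi_1^*(K_E+mP)$$
is exceptional and nef over $E$. Hence $mN_1\le\Theta$, and $(Y_1,mN_1)$ is klt.

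Since $P$ is nef and big, $D_1=K_{Y_1}+mN_1+m\pi_1^*P$ is $\mathbb Q$-linearly equivalent to the log canonical divisor of a klt pair. The ordinary MMP now gives $g:Y\to S$ with $S$ klt and $D\ge g^*D_S$. Either $D_S$ is nef, or $S$ is a $D_S$-Mori fibre space.

*Step 2: $S$ is $\frac1{m+1}$-lc.* Let $\Gamma\subset Y$ be $g$-exceptional, with log discrepancy $A$ over $S$. Let $\xi$ generate $\mathcal G$ on a smooth local cover of $S$, and let $\nu$ extend $\operatorname{ord}_\Gamma$.

The regular form $\iota_\xi(dx\wedge dy)$ has logarithmic order $o_\nu(\xi)+A\ge0$. Consequently
$$\operatorname{coeff}_\Gamma(L-g^*L_S)\le-o_\nu(\xi)\le A .$$
The inequality $D\ge g^*D_S$ then gives $0\le A-1+mA$. As $Y$ dominates the minimal resolution of $S$, the claim follows.

*Step 3: the case where $K_Y+3L$ is not pseudoeffective.* This includes (1). Take $m=3$, so that $S$ is a Mori fibre space. Its base is not a curve, since a general fibre would have $L_S\cdot F\ge1$ and $-2+3L_S\cdot F<0$.

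So $S$ has Picard number one, and $L_S$ and $-K_S-3L_S$ are ample. By (R4) there is a very ample $H$ with $H^2$ and $-K_S\cdot H$ bounded. Then $H\cdot(K_{\mathcal G}+B_S)$ is bounded above. Since $K_{\mathcal G}+2H$ and $B_S$ are effective, both $H\cdot K_{\mathcal G}$ and $H\cdot B_S$ are bounded.

A divisor $M$ on $S$ has volume at most $(M\cdot H)^2/H^2$. So Lemma 3.4 applies to $g^*H$.

*Step 4: the case where $K_Y+3L$ is pseudoeffective.* Take $m=4$. Then $D_S$ is nef, big and integral, and $D_S-K_S$ is big. By (R5), $|m_0D|$ is birational for a universal $m_0$.

Let $H$ be its moving part on a resolution $W$. Pushing forward to $E$ gives
$$\operatorname{vol}(K_{\mathcal G}+3H)\le\operatorname{vol}\big(P+3m_0(K_E+4P)\big),$$
$$\operatorname{vol}(K_W+B_W+10H)\le\operatorname{vol}\big(K_E+B+10m_0(K_E+4P)\big).$$
Under the hypotheses of (2), both are bounded by Lemma 3.5. We conclude by Lemma 3.4. ∎

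### 3.3. Volumes in a birationally bounded family

Bounded complexity does not bound the index, because the eigenvalues at dicritical points may have unbounded height. We show that this can only make the volume approach a limit from below.

We recall the local picture [Bru15, Chapter 1]. Let $V$ be smooth, and let $\mathcal G$ have non-nilpotent singularities. Let $B_V$ be a smooth curve everywhere transverse to $\mathcal G$. The Pfaff field with divisor $K_{\mathcal G}+B_V$ is then log canonical, and its function $a_V$ takes integer values.

A non-invariant exceptional divisor lies only over a point $p$ where $\mathcal G$ is generated by $\alpha x\partial_x+\beta y\partial_y$, with $\alpha,\beta$ coprime positive integers. There is exactly one such divisor over $p$. It is the exceptional curve $D_p$ of the weighted blow-up with weights $(\alpha,\beta)$, and $D_p^2=-1/(\alpha\beta)$.

**Proposition 3.7.** *Let $E_i$ be a sequence of nef models of bounded complexity with $P_i^2>0$. After passing to a subsequence, there are $v_\infty>0$ and $N>0$ such that:*

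1. *$P_i^2\le v_\infty$ and $P_i^2\to v_\infty$;*
2. *if $P_i^2=v_\infty$, then $NP_i$ is Cartier;*
3. *the numbers $P_i\cdot K$ are bounded below.*

*Proof.* *Step 1: a family.* The data of Definition 3.3 are parametrized by finitely many Chow varieties. After passing to a subsequence, their parameters $t_i$ lie in an irreducible variety $T$ in which every infinite subsequence is dense.

Resolve the geometric generic surface and apply Seidenberg's theorem. After a generically finite base change, shrinking $T$ and discarding finitely many $i$, we obtain a smooth projective family of foliated surfaces $\mathcal V\to T$ with the following properties.

- The fibre $V_i$ over $t_i$ is birational to $E_i$.
- The singularities of the foliation lie on finitely many sections. They are non-nilpotent on every fibre and reduced on the geometric generic fibre.
- There are finitely many smooth families of irreducible curves that contain all the members of $\mathcal B$ on $V_i$. The non-invariant ones are disjoint and everywhere transverse to the foliation.

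For the last property, take the curves over $\Sigma$ together with all exceptional curves.

After passing to a further subsequence, the members of $\mathcal B$ on $V_i$ form the fibre $B_{V_i}$ of one relative divisor. Put $L_i=K_{\mathcal G}+B_{V_i}$.

Along each singular section, the ratio of eigenvalues is either constant and not a positive rational number, or takes each value at finitely many $t_i$. Hence, summing over the dicritical points of $V_i$,
$$\eta_i:=\sum_p\frac1{\alpha_p\beta_p}\longrightarrow0 . \tag{3}$$

Let $\rho:W\to V_i$ be a common resolution of $V_i$ and $E_i$. By the definition of $\mathcal B$,
$$\rho_*P_i\le L_i . \tag{4}$$
In particular $L_i$ is big.

*Step 2: a uniform Zariski decomposition.* The divisor $K_{\mathcal G}+B$ is pseudoeffective on the geometric generic fibre. Otherwise a moving curve of negative degree would spread out to almost all $V_i$.

After another base change, spread out its Zariski decomposition as $\mathcal P+\mathcal N$. For very general $t$, the divisor $\mathcal P_t$ is nef and the foliation is reduced. We claim that $\mathcal P_t$ is nef for $t$ in a nonempty Zariski open set.

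By Proposition 3.1, or by bigness, a very general $\mathcal P_t$ is either numerically equivalent to an effective $\mathbb Q$-divisor, or is the positive part of a Hilbert modular foliation. There are countably many such foliations by (R2). Effective divisors and graphs of birational maps are parametrized by countably many Hilbert schemes. So, after a generically finite base change, one of the following holds.

- The class $\mathcal P_t$ is represented by a family of effective divisors. We may assume that their components have irreducible fibres. Nefness need only be tested on these components, where the degrees are constant.
- There is a family of birational maps to one fixed surface, identifying $\mathcal P_t$ with a fixed nef class on a common resolution.

The claim follows in both cases.

Thus, for almost all $i$, the positive part of $L_i$ is $M_i=\mathcal P_{t_i}$. The number $v_\infty=M_i^2$ does not depend on $i$, and $N_1M_i$ is Cartier for a fixed $N_1$.

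*Step 3: comparison.* By (4) we have $P_i\le\rho^*\rho_*P_i\le\rho^*M_i$. Hence
$$v_\infty-P_i^2=(\rho^*M_i-P_i)\cdot(\rho^*M_i+P_i)\ge0 .$$
If equality holds, the effective divisor $\rho^*M_i-P_i$ has square zero and is orthogonal to the nef and big divisor $P_i$. It therefore vanishes. Then $N_1a(\Gamma)\in\mathbb Z$ for all $\Gamma$, and Lemma 2.3 gives (2).

Let $\sigma:V_i'\to V_i$ be the weighted blow-up of all the dicritical points, and put
$$M_i'=\sigma^*M_i-\sum_pD_p .$$
Pull $M_i'$ back to a common resolution and push it forward to $E_i$. We claim that the result is at most $P_i$.

Along a curve $\Gamma\subset E_i$, the pullback of $L_i$ exceeds $P_i$ by $a(\Gamma)-a_{V_i}(\Gamma)$. This is positive only if $a(\Gamma)=1$ and $a_{V_i}(\Gamma)=0$. Such a curve is non-invariant and is not in $\mathcal B$, so it is one of the $D_p$. Subtracting $D_p$ removes the excess, which proves the claim.

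The divisor $M_i'$ has positive degree against the pullback of an ample divisor. So Riemann–Roch gives
$$P_i^2\ge\operatorname{vol}(M'_i)\ge M_i'^2=v_\infty-\eta_i .$$
Together with (3), this proves (1).

Finally, choose a relatively ample $A$ on $\mathcal V$ such that $A+K_{\mathcal V/T}$ is relatively ample. By (4),
$$P_i\cdot K_W\ge\rho_*P_i\cdot K_{V_i}\ge-\rho_*P_i\cdot A\ge-L_i\cdot A .$$
The last number does not depend on $i$. ∎

**Theorem 3.8.** *Consider nef models with $P^2>0$.*

1. *There is a universal constant $c>0$ such that $P\cdot K\ge-cP^2$.*
2. *For each $C$, the volumes $P^2$ of the models with $P\cdot K\le C$ satisfy the DCC. For each value of the volume, the index of these models is bounded.*

*Proof.* By Proposition 3.7, in a class of bounded complexity the volumes satisfy the DCC, the index is bounded for each volume, and $P\cdot K$ is bounded below. In particular, the volumes in the class have a positive minimum.

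Applying this to the class in Proposition 3.6(1) gives (1). A non-increasing sequence of volumes is bounded above, so Proposition 3.6(2) gives (2). ∎

## 4. Stable degenerations

Let $(X,\Delta,\mathcal F)$ be a stable foliated surface, with normalization $n:\coprod E_j\to X$. Write
$$P_j=n^*K_{\mathcal F}|_{E_j},\qquad Q_j=n^*(K_X+\Delta)|_{E_j}=K_{E_j}+D_j ,$$
where $D_j$ is reduced.

**Proposition 4.1.** *The indices of the $P_j$ are bounded in terms of $v=K_{\mathcal F}^2$ and $b=K_{\mathcal F}\cdot(K_X+\Delta)$.*

*Proof.* We have $\sum P_j^2=v$ and $\sum P_j\cdot Q_j=b$. There are three kinds of components.

- If $P_j\equiv0$, the component contributes to neither sum, and $120P_j$ is Cartier.
- If $P_j\not\equiv0$ and $P_j^2=0$, then $P_j\cdot Q_j>0$, because $P_j+tQ_j$ is ample.
- If $P_j^2>0$, then $P_j\cdot Q_j\ge P_j\cdot K\ge-cP_j^2$.

It follows that $P_j\cdot K\le b+cv$ for every $j$. By Theorem 3.8, the positive numbers $P_j^2$ lie in a DCC set depending only on $v$ and $b$. Their sum is $v$, so they lie in a finite set. Hence the corresponding indices divide some $N_1=N_1(v,b)$.

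The sum of $P_j\cdot Q_j$ over these components lies in the finite set $\frac1{N_1}\mathbb Z\cap[-cv,b]$. So the sum over the components of volume zero also lies in a finite set. By Theorem 3.2, so does each of its terms, and the remaining indices are bounded. ∎

It remains to descend from the normalization. The obstruction is a monodromy, which appears for triple points in [CPV26, §3.1].

The conductor on the normalization is a nodal curve, since $(X,\Delta)$ is semi-log canonical. Its normalization $\bar D$ carries the gluing involution $\tau$; see [Kol13, Chapters 2 and 5]. For $x\in X$, let $G_x$ be the graph whose vertices are the points of $n^{-1}(x)$. Its edges are the two-point orbits of $\tau$ over $x$, each joining the images of its two points.

**Lemma 4.2.** *Suppose that $N_1n^*K_{\mathcal F}$ is Cartier, and put $N=2N_1$. There are rank one local systems $\rho_x$ on $G_x$ and a polynomial $p$ such that, for all $k$:*

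1. *$kNK_{\mathcal F}$ is Cartier at $x$ if and only if $\rho_x^k$ is trivial;*
2. *$\chi(\mathcal O_X(kNK_{\mathcal F}))=p(k)-\sum_x\big(h^0(G_x,\mathbb C)-h^0(G_x,\rho_x^k)\big)$.*

*Proof.* At the generic points of the conductor, the sheaf $\mathcal O_X(N_1K_{\mathcal F})$ gives a lift of $\tau$ to $\mathcal O(N_1n^*K_{\mathcal F})|_{\bar D}$. A power of this lift is an isomorphism everywhere, because $K_{\mathcal F}$ is $\mathbb Q$-Cartier. So the lift is itself an isomorphism.

Let $\mathcal L=\mathcal O(Nn^*K_{\mathcal F})$. Then $\tau$ acts trivially on the fibres of $\mathcal L|_{\bar D}$ at its fixed points. So $\mathcal L|_{\bar D}$ descends to a line bundle $\mathcal L_C$ on $C=\bar D/\tau$. The fibres of $\mathcal L$ at the vertices of $G_x$, identified along the edges by $\tau$, define $\rho_x$.

By the $S_2$ property, the sections of $\mathcal O_X(kNK_{\mathcal F})$ are the sections of $\mathcal L^k$ whose restriction to $\bar D$ is invariant. Let $\mathcal A$ be the line bundle on $C$ of anti-invariant functions. The map $s\mapsto s|_{\bar D}-\tau(s|_{\bar D})$ gives an exact sequence on $X$:
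$$0\to\mathcal O_X(kNK_{\mathcal F})\to n_*\mathcal L^k\to\mathcal A\otimes\mathcal L_C^k\to\mathcal Q_k\to0 .$$

As the conductor is nodal, a local section on $\bar D$ that vanishes at all the points over $x$ extends to the normalization. So every anti-invariant section vanishing at those points is in the image. Anti-invariant sections vanish automatically at the fixed points of $\tau$. Therefore
$$(\mathcal Q_k)_x=H^1(G_x,\rho_x^k),$$
which is zero for all but finitely many $x$.

The two middle terms of the sequence have polynomial Euler characteristic, and $h^0-h^1$ of a rank one local system on $G_x$ depends only on $G_x$. This proves (2).

For (1), a local generator gives a nowhere zero flat section of $\rho_x^k$. Conversely, lift such a flat section to $n_*\mathcal L^k$. It can be made invariant by adding a section that vanishes at the points over $x$. The result generates $\mathcal O_X(kNK_{\mathcal F})$ in codimension one near $x$, and hence at $x$. ∎

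*Proof of Theorem A.* Choose $N_1$ by Proposition 4.1, and let $N=2N_1$. Over a semi-log terminal point, each point of the normalization lies on at most one branch of the conductor. So $G_x$ has no cycle, and $NK_{\mathcal F}$ is Cartier at $x$. This proves (1).

The function $h$ determines $v$ and $b$, and hence $N$. It also determines $p$, which is the polynomial agreeing with $h(kN,0)$ for all sufficiently divisible $k$. Every term of the sum in Lemma 4.2(2) is nonnegative, and it vanishes exactly when $\rho_x^k$ is trivial. Therefore $kNK_{\mathcal F}$ is Cartier if and only if $h(kN,0)=p(k)$. The least such $k>0$ depends only on $h$. ∎

We now use the following results of [SSV25], in particular its Theorems 1.1 and 1.2.

- The stack $\mathcal M$ is a separated Deligne–Mumford stack, locally of finite type.
- It satisfies the valuative criterion for properness for families with normal generic fibre over discrete valuation rings essentially of finite type over $\mathbb C$.
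- The substack $\mathcal M_{N,w}$, where $NK_{\mathcal F}$ is Cartier and $\operatorname{vol}(5NK_{\mathcal F}+K_X+\Delta)=w$, is of finite type.

In a stable family, the divisorial sheaves defining $h$ are flat and commute with base change. So $h$ is locally constant on $\mathcal M$.

*Proof of Theorem B.* By Theorem A, there is an $N$ such that $NK_{\mathcal F}$ is Cartier on every member of $\mathcal M_h$. By flatness and base change, it is then Cartier on every family in $\mathcal M_h$.

By the cone theorem [Fuj14], a $(K_X+\Delta)$-negative extremal ray is spanned by a curve of $(K_X+\Delta)$-degree at least $-4$. By stability, $NK_{\mathcal F}$ has degree at least one on this curve. So $5NK_{\mathcal F}+K_X+\Delta$ is nef, and its volume $w$ is determined by $h$. Thus $\mathcal M_h$ is open and closed in $\mathcal M_{N,w}$, and is of finite type.

Let $\mathcal N\subseteq\mathcal M_h$ be the closure of the open locus of normal surfaces. By Chow's lemma, there is a proper surjection $Z\to\mathcal N$ with $Z$ quasi-projective. We may assume that the preimage $Z^\circ$ of the normal locus is dense.

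Suppose that $Z$ is not projective. Choose a curve in a projective closure of $Z$ that meets $Z^\circ$ and passes through a point outside $Z$. After a finite base change, its map to $\mathcal N$ extends over that point. By properness of $Z\to\mathcal N$, so does its map to $Z$, a contradiction. Hence $Z$ is projective and $\mathcal N$ is proper. ∎

**Corollary 4.3.** *The closure of $\mathcal M_{N,w}$ in $\mathcal M$ is of finite type. The stable foliated surfaces with a given Hilbert function that admit a stable smoothing form a proper stack.*

*Proof.* Only finitely many Hilbert functions occur on $\mathcal M_{N,w}$, which gives the first assertion. The smoothable locus is the closure of the locus where $X$ is smooth, so it is closed in $\mathcal N$. ∎

**Corollary 4.4.** *Let $U$ be a dense open subset of a variety $T$ of any dimension. Every stable family of normal foliated surfaces over $U$ extends to a stable family after an alteration of $T$.*

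*Proof.* With the notation above, choose an irreducible subvariety of $U\times_{\mathcal N}Z$ that is generically finite and dominant over $U$. Normalize the closure of its image in $T\times Z$ in its function field, and pull back the family from $Z$. ∎

The last example shows that part (2) of Theorem A needs the Hilbert function.

**Example 4.5.** Let $X=\{xyz=0\}\subset\mathbb P^3$, with planes $X_i$, double lines $\ell_{ij}$ and triple point $o$. Fix $e\gg0$. On each line choose a section $\xi_{ij}$ of $T_{\ell_{ij}}(e)$ with simple zeros, one of them at $o$.

Let $\zeta$ be a root of unity. On each plane, choose a section $u_i$ of $T_{X_i}(e)$ that is tangent to the two double lines and restricts to the $\xi_{ij}$, except that $u_1|_{\ell_{12}}=\zeta\,\xi_{12}$. Such sections exist by Serre vanishing. A general choice has only non-nilpotent zeros, and so is log canonical.

Glue the bundles $\mathcal O_{X_i}(e)$ by $\zeta$ along $\ell_{12}$, and by the identity along the other two lines. The $u_i$ then define a stable foliated surface with
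$$K_{\mathcal F}^2=3e^2,\qquad K_{\mathcal F}\cdot K_X=-3e,\qquad K_X^2=3 .$$
The graph $G_o$ is a triangle, and the gluing has monodromy $\zeta^{\pm1}$ around it. So the index of $K_{\mathcal F}$ at $o$ is the order of $\zeta$, which is unbounded.

Our bounds are not effective. The proof is specific to surfaces, since it uses Seidenberg's theorem and the classification (R1). It would be interesting to extend it to higher dimensions, and to describe the boundary of these proper stacks through the logarithmic deformation theory of [CPV26].
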